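# A CASTELNUOVO–SEVERI INEQUALITY FOR VECTOR BUNDLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:Y\to X$ be a finite cover of normal complex projective varieties and $W$ a semistable sheaf on $X$. We bound the degree of any saturated subsheaf of $f^*W$ that contains no nonzero pullback from $X$. The bound is a convex polygon built from the degrees and ramification of the intermediate covers. For every cover of curves it is attained at every possible ratio of ranks. It extends the Castelnuovo–Severi inequality for pencils to arbitrary rank, and makes quantitative the theorem of Biswas and Parameswaran on stability of pullbacks. As an application, whenever $f_*E$ is semistable we find the Harder–Narasimhan filtration of the kernel of $f^*f_*E\to E$. It comes from a tower of intermediate covers that does not depend on $E$.

## 1. INTRODUCTION

The pullback of a semistable bundle under a finite cover is semistable. This paper determines how far its subbundles fall below the limit allowed by semistability when they do not come from the base.

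Throughout, $f:Y\to X$ is a finite surjective morphism of degree $d\ge2$ between normal complex projective varieties of dimension $n$, and $H$ is ample on $X$.

**Definition 1.1.** Let $W$ be a torsion-free sheaf on $X$. A saturated subsheaf $S\subset f^*W$ is ***essential*** if it contains the pullback of no nonzero subsheaf of $W$. Equivalently, $W\to f_*(f^*W/S)$ is injective.

An *intermediate cover* is the normalization $f_Z:Z\to X$ in a field between $\mathbf C(X)$ and $\mathbf C(Y)$. There are finitely many, including $X$ and $Y$. Write $d_Z$ for the degree of $f_Z$. We normalize degrees of sheaves on $Z$ by
$$\deg G=\frac1{d_Z}\,c_1(G)\cdot(f_Z^*H)^{n-1},\qquad \mu(G)=\frac{\deg G}{\operatorname{rk}G},$$
so that pullback preserves both. Put $\rho(Z)=-\mu(f_{Z*}\mathcal O_Z)$. This is half the normalized degree of the ramification divisor. For curves,
$$\rho(Z)=\frac{g_Z-1}{d_Z}-(g_X-1).$$

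**Definition 1.2.** The ***branching polygon*** of $f$ is the convex function $\Pi_f:[0,1-1/d]\to\mathbf R$ whose graph is the lower convex envelope of the points
$$p_Z=\Big(1-\frac1{d_Z},\ \frac{\rho(Z)}{d_Z}\Big),$$
where $Z$ runs over the intermediate covers. It starts at $p_X=(0,0)$ with slope
$$\tau(f)=\min_{Z\ne X}\frac{\rho(Z)}{d_Z-1}.$$

Two cases of our question are well understood. For curves and $W=\mathcal O^{\oplus2}$, a line subbundle of $f^*W$ is a map $Y\to\mathbf P^1$, of degree $e$ say. If $Y$ is birational to its image in $X\times\mathbf P^1$, the Castelnuovo–Severi inequality (see [9]) gives
$$g_Y\le d\,g_X+(d-1)(e-1).$$
In arbitrary rank, Biswas and Parameswaran [3] proved that a cover of curves with no nontrivial étale subcover preserves stability. Versions in higher dimension are in [2] and [13]. These theorems assert that a slope gap is positive. We settle the problem of finding the exact gap in all ranks for covers of curves, and prove the same bound in every dimension.

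### 1.1. Results

**Theorem 1.3.** *Let $W$ be semistable of rank $w$, and let $S\subset f^*W$ be essential of rank $s$. Then $s/w\le1-1/d$, and*
$$s\,\mu(W)-\deg S\ \ge\ w\,\Pi_f(s/w)\ \ge\ s\,\tau(f).$$
*If $X$ is a curve, then for every rational $x\in[0,1-1/d]$ there is such a pair with $s/w=x$ for which the first inequality is an equality.*

The extremal pairs come from direct images. For a nonzero torsion-free sheaf $E$ on $Y$, set
$$M_E=\ker(f^*f_*E\to E).$$
For an intermediate cover $g:Y\to Z$, let $M_E^Z\subset M_E$ be the kernel of $f^*f_*E\to g^*g_*E$. Thus $M_E^X=0$ and $M_E^Y=M_E$.

**Theorem 1.4.** *Each vertex of $\Pi_f$ is $p_Z$ for exactly one intermediate cover $Z$. These covers form a tower*
$$Y=Y_t\to\dots\to Y_1\to Y_0=X.$$
*Whenever $f_*E$ is semistable, the Harder–Narasimhan filtration of $M_E$ is*
$$0=M_E^{Y_0}\subset M_E^{Y_1}\subset\dots\subset M_E^{Y_t}=M_E .$$
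*In particular, $M_E$ is then semistable if and only if $\tau(f)=\rho(Y)/(d-1)$.*

The last condition is automatic when $f$ is *primitive*, meaning that $X$ and $Y$ are its only intermediate covers.

The closest earlier work on $M_E$ that we know concerns $X=\mathbf P^n$ with $f_*E$ trivial. Then $E$ is an Ulrich sheaf and $M_E$ is its syzygy sheaf. Miró-Roig [11] studies the stability of these for Ulrich bundles on K3 surfaces and on Fano $n$-folds of index at least $n-2$. Trivial direct images over other bases are studied in [4].

The proof has two ingredients. The first attaches a tower of subfields to a subspace. It adapts Hamidoune's isoperimetric argument [6], which was carried over to field extensions in [10] and [1], in connection with the linear Kneser theorem of [7]. The second turns each step of the tower into a degree estimate, using the Harder–Narasimhan filtration of the direct image of the structure sheaf. The interplay between that filtration and multiplication is familiar from the study of scrollar invariants; see [15].

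### 1.2. Facts about stability

Stability means slope stability. For a torsion-free sheaf $W$, let $P_W$ be the greatest convex function on $[0,\operatorname{rk}W]$ such that
$$\deg Q\ge P_W(\operatorname{rk}Q)$$
for every torsion-free quotient $Q$ of $W$. We use the following standard facts; see [8] for the first three.

* **(i)** The vertices of $P_W$ are attained by the quotients of $W$ by the terms of its Harder–Narasimhan filtration, and by no other torsion-free quotients. In particular $P_W(\operatorname{rk}W)=\deg W$, and $P_W(x)=x\mu(W)$ if $W$ is semistable.
* **(ii)** On a smooth complex curve, finite pullbacks and tensor products of semistable bundles are semistable.
* **(iii)** On a smooth complex curve, let $G$ be semistable of rank $a$, and let $W\otimes G\to Q$ be a generically surjective map of bundles. By (i) and (ii),
$$\deg Q\ \ge\ a\,P_W(\operatorname{rk}Q/a)+\mu(G)\operatorname{rk}Q .$$
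* **(iv)** For sufficiently large and divisible $m$, a semistable sheaf on $X$ restricts to a semistable bundle on a general complete intersection of $n-1$ members of $|mH|$ [5].

### 1.3. Notation

Pullbacks are taken modulo torsion, and $G_\eta$ denotes the generic fibre of $G$. If $g:Z'\to Z$ is a map of intermediate covers, then $\rho(Z')\ge\rho(Z)$, and Riemann–Roch gives
$$\mu(g_*G)=\mu(G)-\big(\rho(Z')-\rho(Z)\big).\tag{1.5}$$

## 2. THE TOWER OF FIELDS OF A SUBSPACE

Let $K\subset L$ be a field extension of degree $d\ge2$. Let $F$ be an $L$-vector space of dimension $q$, and let $V\subset F$ be a $K$-subspace spanning $F$ over $L$. For a $K$-subspace $B\subset L$, write $BV$ for the $K$-span of the products $bv$, and put
$$\varphi(B)=\dim_K BV.$$

**Lemma 2.1.** *There are fields $K=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_\ell=L$, of degrees $h_j$ over $K$, with the following properties. The numbers*
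$$c_j=\frac{\varphi(L_j)-\varphi(L_{j-1})}{h_j-h_{j-1}}$$
*satisfy $0\le c_1<\dots<c_\ell\le q$. For every $j\geq1$ and every nonzero $K$-subspace $B\subset L$,*
$$\varphi(L_j)-\varphi(B)\ \le\ c_j\,(h_j-\dim_KB).\tag{2.2}$$

*Proof.* For real $c$, consider the function
$$\psi_c(B)=\varphi(B)-c\dim_K B$$
on nonzero subspaces. It is unchanged when $B$ is multiplied by an element of $L^*$. We have $(B+B')V=BV+B'V$ and $(B\cap B')V\subset BV\cap B'V$. Hence, if $B\cap B'\neq0$,
$$\psi_c(B+B')+\psi_c(B\cap B')\le\psi_c(B)+\psi_c(B').$$
So a nonzero intersection of two minimizers of $\psi_c$ is again a minimizer.

Take the lower convex envelope of the finite set of points $(\dim_K B,\varphi(B))$ with $B\ne0$. Let its vertices have abscissae $1=h_0<\dots<h_\ell=d$, and let its edges have slopes $c_1<\dots<c_\ell$.

Fix $j$, and choose $c$ so that the supporting line of slope $c$ touches the envelope only at the $j$-th vertex. The minimizers of $\psi_c$ are the subspaces lying over that vertex. They all have dimension $h_j$, so two of them with nonzero intersection coincide. Therefore exactly one of them, $L_j$, contains $1$.

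If $0\ne a\in L_j$, then $a^{-1}L_j$ is a minimizer containing $1$, so $a^{-1}L_j=L_j$. Thus $L_j$ is a field.

Both $L_{j-1}$ and $L_j$ minimize $\psi_{c_j}$, and so does their intersection. Every minimizer of $\psi_{c_j}$ has dimension at least $h_{j-1}$, which forces $L_{j-1}\subset L_j$. Inequality (2.2) says that $L_j$ minimizes $\psi_{c_j}$.

The inclusion $L_0\subset L_1$ gives $c_1\ge0$. Since $V$ contains an $L$-basis of $F$, we have $\varphi(L_{\ell-1})\ge qh_{\ell-1}$, while $\varphi(L)=qd$. Hence $c_\ell\le q$. ∎

The tower in Lemma 2.1 depends on $V$. It need not be the tower of Theorem 1.4.

## 3. ONE STEP OF THE TOWER

In this section $X$ is a curve. Let $g:Z'\to Z$ be a map of intermediate covers, of degree $h$, and put $\rho=\rho(Z')-\rho(Z)$.

**Proposition 3.1.** *Let $W$ be a bundle on $Z$, let $F$ be a quotient bundle of $g^*W$, and let $c\ge0$. Suppose that for every nonzero $\mathbf C(Z)$-subspace $B\subset\mathbf C(Z')$, the image of $B\otimes W_\eta$ in $F_\eta$ has codimension at most $c\,(h-\dim B)$. Here dimensions are taken over $\mathbf C(Z)$. Then*
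$$P_F(x)\ \ge\ P_W(x)+(x-c)\rho\qquad\text{for }0\le x\le\operatorname{rk}F .$$

*Proof.* The right side is convex in $x$ and nonpositive at $x=0$. The hypothesis passes from $F$ to its quotient bundles. By the definition of $P_F$, it is therefore enough to prove that
$$\deg F\ge P_W(q)+(q-c)\rho,\qquad q=\operatorname{rk}F>0.\tag{3.2}$$

Let
$$0=A_0\subset A_1\subset\dots\subset A_m=g_*\mathcal O_{Z'}$$
be the Harder–Narasimhan filtration. Let its graded pieces have ranks $a_i$ and slopes $\nu_1>\dots>\nu_m$. The inclusion $\mathcal O_Z\subset g_*\mathcal O_{Z'}$ gives $\nu_1\ge0$. The semistable bundle $g^*A_1$ has a nonzero map to $\mathcal O_{Z'}$, so $\nu_1=0$. Summation by parts and (1.5) now give
$$\sum_{i=1}^{m-1}(\nu_i-\nu_{i+1})(h-\operatorname{rk}A_i)=-\deg g_*\mathcal O_{Z'}=h\rho.\tag{3.3}$$

Push the quotient map forward to a surjection $W\otimes g_*\mathcal O_{Z'}\to g_*F$. Let $T_i\subset g_*F$ be the saturation of the image of $W\otimes A_i$, and put $t_i=\operatorname{rk}(T_i/T_{i-1})$. Then $\sum t_i=hq$. The map
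$$W\otimes(A_i/A_{i-1})\to T_i/T_{i-1}$$
is generically surjective, so fact (iii) gives
$$\deg g_*F\ \ge\ \sum_i a_i\,P_W(t_i/a_i)+\sum_i\nu_it_i .$$

Since $\sum a_i=h$ and $P_W$ is convex, the first sum is at least $hP_W(q)$.

For the second sum, apply the hypothesis to $B=(A_i)_\eta$. It gives
$$hq-\operatorname{rk}T_i\le c\,(h-\operatorname{rk}A_i)\qquad(i\ge1).$$
Using $\nu_1=0$ and (3.3), we obtain
$$\sum_i\nu_it_i=-\sum_{i=1}^{m-1}(\nu_i-\nu_{i+1})(hq-\operatorname{rk}T_i)\ \ge\ -c\,h\rho .$$

Thus $\deg g_*F\ge h\,(P_W(q)-c\rho)$. By (1.5), $\deg g_*F=h\,(\deg F-q\rho)$. This proves (3.2). ∎

## 4. THE INEQUALITY

We prove a version in which $W$ need not be semistable.

**Theorem 4.1.** *Let $W$ be a torsion-free sheaf of rank $w>0$ on $X$. Let $S\subset f^*W$ be essential of rank $s$, and put $F=f^*W/S$. Then $s/w\le1-1/d$ and*
$$\deg F\ \ge\ P_W(w-s)+w\,\Pi_f(s/w).$$

*Proof.* Put $q=w-s$.

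**Case 1: $X$ is a curve.**

Let $K=\mathbf C(X)$ and $L=\mathbf C(Y)$. As $S$ is essential, $V=W_\eta$ embeds in $F_\eta$, and it spans $F_\eta$ over $L$. Take the fields $L_j$ and numbers $c_j$ of Lemma 2.1. Let
$$Y=Z_\ell\to\dots\to Z_0=X$$
be the corresponding curves, and write $\rho_j=\rho(Z_j)$.

Let $F_j$ be the quotient bundle of $f_{Z_j}^*W$ with generic fibre $L_jV$. Then $F_0=W$ and $F_\ell=F$. Each $F_j$ is a quotient of the pullback of $F_{j-1}$, so every $F_j$ has rank at least $q$.

If $B\subset L_j$ is a nonzero $L_{j-1}$-subspace, the image of $B\otimes(F_{j-1})_\eta$ in $(F_j)_\eta$ is $BV$. Dividing (2.2) by $h_{j-1}$ shows that Proposition 3.1 applies to $Z_j\to Z_{j-1}$ with $c=c_j$. Evaluate its conclusion at $x=q$ and add over $j$:
$$\deg F=P_F(q)\ \ge\ P_W(q)+\sum_{j=1}^\ell(q-c_j)(\rho_j-\rho_{j-1}).\tag{4.2}$$

Set $c_0=0$ and $c_{\ell+1}=q$, and put $b_j=c_{j+1}-c_j\ge0$ for $0\le j\le\ell$. Since $\rho_0=0$, the sum in (4.2) equals $\sum b_j\rho_j$. We also have $\sum b_j=q$ and
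$$\sum_{j=0}^\ell b_jh_j=qd-\sum_{j=1}^\ell c_j(h_j-h_{j-1})=qd-\varphi(L)+\varphi(K)=w .$$
The weights $b_jh_j/w$ therefore add up to $1$, and
$$\sum_{j=0}^\ell\frac{b_jh_j}{w}\;p_{Z_j}=\Big(\frac sw,\ \frac1w\sum_j b_j\rho_j\Big).$$
This point lies in the convex hull of the $p_Z$. Hence $s/w\le1-1/d$ and $\sum b_j\rho_j\ge w\,\Pi_f(s/w)$, as required.

**Case 2: $\dim X\ge2$.**

Let $\widetilde X\to X$ be the Galois closure of $f$, with group $\Gamma$. Let $C$ be a general complete intersection of $n-1$ members of $|mH|$, with $m$ sufficiently large and divisible. By Bertini's theorems and fact (iv), we may assume the following.

* The inverse images of $C$ in $\widetilde X$ and in each intermediate cover $Z$ are smooth irreducible curves $\widetilde C$ and $C_Z$.
* These curves avoid the singular loci of the varieties. They also avoid the loci where $F$, $W$, or a Harder–Narasimhan factor of $W$ fails to be locally free. All these loci have codimension at least two.
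* The Harder–Narasimhan filtration of $W$ restricts to that of $W|_C$.
* The curve $C$ meets the open set over which $\widetilde X\to X$ is étale and $W\to f_*F$ is injective on fibres.

Then $\widetilde C\to C$ is Galois with group $\Gamma$. So the intermediate covers of $C_Y\to C$ are exactly the $C_Z$, with the same degrees and the same maps between them. The subbundle $S|_{C_Y}$ is essential.

Restriction multiplies $\deg F$, the function $P_W$, and every $\rho(Z)$ by $m^{n-1}$. Case 1 for $C_Y\to C$ now gives the assertion. ∎

If $W$ is semistable, then
$$\deg F-P_W(w-s)=s\,\mu(W)-\deg S.$$
By convexity, $\Pi_f(x)\ge\tau(f)x$. This proves the inequalities in Theorem 1.3.

## 5. DIRECT IMAGES AND SHARPNESS

**Lemma 5.1.** *Let $E$ be a nonzero torsion-free sheaf on $Y$, and let $W=f_*E$ have rank $w$.*

*(a) Every saturated subsheaf of $M_E$ is essential in $f^*W$.*

*(b) For each intermediate cover $Z$,*
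$$\big(\operatorname{rk}M_E^Z,\ \ \mu(W)\operatorname{rk}M_E^Z-\deg M_E^Z\big)=w\,p_Z .$$

*(c) If $M_E^Z\subset M_E^{Z'}$, then $\mathbf C(Z)\subset\mathbf C(Z')$.*

*Proof.* The map $f^*f_*E\to E$ is surjective because $f$ is affine. Its adjoint $W\to f_*E$ is the identity. Hence $M_E$ is essential, and (a) follows.

Let $g:Y\to Z$ be the projection. Then $f^*W/M_E^Z=g^*g_*E$. This sheaf has rank $w/d_Z$. Since $f_{Z*}g_*E=W$, its slope is $\mu(W)+\rho(Z)$ by (1.5). This gives (b).

Write $K=\mathbf C(X)$ and $L=\mathbf C(Y)$. The generic fibre of $M_E^Z$ is the kernel of
$$L\otimes_KE_\eta\to L\otimes_{\mathbf C(Z)}E_\eta.$$
Fix $0\ne v\in E_\eta$. For $a\in L$, the tensor $a\otimes v-1\otimes av$ lies in this kernel exactly when $a\in\mathbf C(Z)$, because otherwise $1$ and $a$ are linearly independent over $\mathbf C(Z)$. This gives (c). ∎

**Lemma 5.2.** *If $X$ is a curve, there is a line bundle $E$ on $Y$ with $f_*E$ semistable.*

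*Proof.* Take $E$ of degree $g_Y-1$ with no sections. Then $\chi(f_*E)=0$. Every subbundle of $f_*E$ has no sections, and so has $\chi\le0$. ∎

*End of the proof of Theorem 1.3.* Choose $E$ as in Lemma 5.2. For rational $x$, the point $(x,\Pi_f(x))$ is a rational convex combination of points $p_Z$. Take the direct sum of the pairs $(f_*E,M_E^Z)$ with multiplicities proportional to the coefficients. The resulting bundle is semistable and the subbundle is essential. Equality holds by Lemma 5.1(b). ∎

*Proof of Theorem 1.4.* Suppose that $W=f_*E$ is semistable. By Lemma 5.1(a) and Theorem 1.3, a saturated subsheaf of $M_E$ of rank $s$ has degree at most
$$s\,\mu(W)-w\,\Pi_f(s/w).$$
This is a concave piecewise linear function of $s$. By Lemma 5.1(b), the subsheaf $M_E^Z$ attains it whenever $p_Z$ is a vertex of $\Pi_f$. It is therefore the Harder–Narasimhan polygon of $M_E$. By fact (i), these $M_E^Z$ are the terms of the Harder–Narasimhan filtration.

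Lemma 5.1(c) now shows that each vertex comes from only one $Z$, and that these covers form a tower. The sheaf $M_E$ is semistable exactly when $\Pi_f$ is linear, which means $\tau(f)=\rho(Y)/(d-1)$.

It remains to prove the assertion about vertices without assuming that such an $E$ exists. For curves, Lemma 5.2 supplies one. In higher dimension, restrict to a curve as in Case 2 of Theorem 4.1. This preserves the ordered set of intermediate covers and rescales all the $\rho(Z)$ by the same factor. ∎

**Example 5.3.** Let $Y\to Z\to\mathbf P^1$ be a composite of two double covers, with no other proper intermediate cover. Then
$$\rho(Z)=\frac{g_Z+1}2,\qquad \rho(Y)=\frac{g_Y+3}4.$$
Suppose that $f_*E$ is semistable. Then $M_E$ is semistable if and only if $g_Y\le6g_Z+3$. Otherwise its maximal destabilizing subbundle is $M_E^Z$.

**Example 5.4.** For the double cover $\mathbf P^1\times\mathbf P^1\to\mathbf P^2$ we have $\tau(f)=\tfrac12$. For $k\ge1$ and $E=\mathcal O(0,k)$, Schwarzenberger's bundle $f_*E$ is semistable of slope $(k-1)/2$ [14]. Taking determinants gives $M_E=\mathcal O(k-1,-1)$, which has normalized degree $(k-2)/2$. So the bound is attained.

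## 6. DESCENT AND LINEAR SYSTEMS

An arbitrary saturated subsheaf of $f^*W$ loses at least $\tau(f)$ in degree for each unit of rank that fails to descend.

**Corollary 6.1.** *Let $W$ be semistable, and let $S\subset f^*W$ be saturated of rank $s$. Let $W_0\subset W$ be the largest subsheaf whose pullback lies in $S$. Then*
$$s\,\mu(W)-\deg S\ \ge\ \tau(f)\,(s-\operatorname{rk}W_0).$$
*In particular, if the left side is less than $\tau(f)$, then $S$ is the saturation of $f^*W_0$.*

*Proof.* We may assume $S\ne f^*W$. Put $F=f^*W/S$ and $q=\operatorname{rk}F$. The sheaf $W_0$ is the kernel of $W\to f_*F$. So $W'=W/W_0$ is torsion-free, and the kernel of $f^*W'\to F$ is essential of rank $s-\operatorname{rk}W_0$.

Quotients of $W'$ are quotients of $W$, so $P_{W'}(q)\ge q\mu(W)$. Now apply Theorem 4.1 to $W'$. ∎

The number $\tau(f)$ is positive exactly when no intermediate cover $Z\ne X$ is étale in codimension one. In that case Corollary 6.1 shows that $f^*$ preserves stability. For curves this recovers the theorem of [3] in characteristic zero.

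**Corollary 6.2.** *Let $X$ be a curve, let $W$ be semistable of rank $w$, and let $0<s<w$. If*
$$\tau(f)>\frac{g_X\,s(w-s)}{w},$$
*then the rank-$s$ subbundles of maximal degree in $f^*W$ are exactly the pullbacks of those in $W$.*

*Proof.* By Mukai and Sakai [12], $W$ has a rank-$s$ subbundle $S_0$ with $\mu(W/S_0)-\mu(S_0)\le g_X$. Equivalently,
$$s\mu(W)-\deg S_0\le g_X\,s(w-s)/w.$$
A rank-$s$ subbundle of maximal degree in $f^*W$ has degree at least $\deg S_0$, so it descends by Corollary 6.1. Since pullback preserves normalized degrees, the two sets of maximal subbundles correspond. ∎

Taking $W$ trivial gives a bound for linear systems of any rank. We state it with ordinary degrees.

**Corollary 6.3.** *Let $Y$ be a curve of genus $g$, and let $f:Y\to\mathbf P^1$ be primitive of degree $d$. Let $F$ be a bundle generated by a subspace $V\subset H^0(F)$. Suppose that no nonzero member of $V$ vanishes on a general fibre of $f$. Then*
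$$c_1(F)\ \ge\ (\dim V-\operatorname{rk}F)\Big(1+\frac g{d-1}\Big).$$

*Proof.* The hypothesis says that $V\otimes\mathcal O\to f_*F$ is injective. Apply Theorem 1.3 to $W=V\otimes\mathcal O$, noting that $d\,\tau(f)=(g+d-1)/(d-1)$. ∎

## 7. REMARKS

### 7.1. The classical inequality

Inequality (4.2) contains the Castelnuovo–Severi inequality for pencils even when $f$ is not primitive. Let $u:Y\to\mathbf P^1$ have degree $e$, and suppose $L=K(u)$. Take $W=\mathcal O^{\oplus2}$ and $F=u^*\mathcal O(1)$.

For $0\ne B\ne L$ we have
$$\varphi(B)=\dim(B+uB)\ge\dim B+1,$$
since a subspace stable under $u$ is stable under $L$. So the envelope in Lemma 2.1 is the single segment from $(1,2)$ to $(d,d)$, and $c_1=(d-2)/(d-1)$. Now (4.2) reads $e/d\ge\rho(Y)/(d-1)$, which is
$$g_Y\le d\,g_X+(d-1)(e-1).$$

### 7.2. Limits of the results

In dimension at least two, the argument of §5 shows that Theorem 1.3 is sharp whenever some torsion-free sheaf on $Y$ has semistable direct image. We have established the existence of such a sheaf for all covers only in dimension one.

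Lemma 2.1 holds over any field. Proposition 3.1 uses the semistability of tensor products, so we make no claim in positive characteristic.
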